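\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\Or}{\mathrm{O}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\hull}{hull}

\title{Embedding glueings of arithmetic pieces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kolpakov, Riolo and Slavich that hyperbolic manifolds glued from arithmetic pieces occur as totally geodesic hypersurfaces of finite-volume hyperbolic manifolds. Their construction of fundamental polyhedra is replaced by a ping-pong argument with distance functions. We also make explicit a rationality condition on the glueing maps, which the original proof uses tacitly and without which the statement is false for surfaces.
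\end{abstract}

\maketitle

\section{Introduction}

One says that a hyperbolic $n$-manifold \emph{embeds geodesically} when it is isometric to an embedded totally geodesic hypersurface of some hyperbolic $(n+1)$-manifold. Throughout, $n\geq2$, and hyperbolic manifolds are connected, complete and of finite volume.

Kolpakov, Reid and Slavich \cite{KReS} established this property for a large class of arithmetic manifolds, using the separability theorem of Bergeron, Haglund and Wise \cite{BHW}. Kolpakov, Riolo and Slavich \cite{KRiS} then treated manifolds glued from arithmetic pieces, which are typically non-arithmetic. Our purpose is to simplify the proof of the latter result.

Cut a hyperbolic manifold along finitely many disjoint, properly embedded, totally geodesic hypersurfaces. A component of the result, with its boundary, is called a \emph{piece}. Let $k\subset\R$ be a totally real number field. For $j=1,\dots,s$, take a piece $P_j$ of an arithmetic manifold $\Hy^n/\Gamma_j$ of simplest type, associated with a quadratic form $f_j$ over $k$. Suppose that pairing the boundary components of $P_1,\dots,P_s$ by isometries produces a hyperbolic manifold $M$.

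A glueing map from $S\subset\partial P_j$ to $S'\subset\partial P_l$ lifts to a linear isometry between a hyperplane of $(\R^{n+1},f_j)$ and a hyperplane of $(\R^{n+1},f_l)$, both defined over $k$. We call it \emph{rational} if this linear isometry is defined over $k$ too. Nothing is asked in the normal direction, so $f_j$ and $f_l$ need not be similar.

\begin{thm}\label{thm:main}
Suppose that $\Gamma_j<\Or(f_j,k)$ for all $j$ and that the glueing maps are rational. Then $M$ embeds geodesically, as a two-sided hypersurface of a hyperbolic manifold $X$. When $M$ is orientable, one can take $X$ orientable.
\end{thm}

This is \cite[Theorem 1.1]{KRiS}, for closed and cusped manifolds alike, with one correction. The statement printed there does not mention rationality, and we do not prove it in that form: it is false for $n=2$. Moreover, the construction of \cite{KRiS} can be carried out only when the glueing maps are rational, so Theorem~\ref{thm:main} contains every case that the original argument reaches. Both points are proved in Section~\ref{sec:irrational}.

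The doubles of Agol \cite{Agol} and Belolipetsky--Thomson \cite{BT} have rational glueing maps. So do the hybrids of Gromov--Piatetski-Shapiro \cite{GPS} and Gelander--Levit \cite{GL}, when their boundaries are identified through the common subform. These are the families used in the applications of \cite{KRiS}. For arbitrary glueing maps we obtain the following, where the \emph{glueing graph} has a vertex for each piece and an edge for each glued pair.

\begin{cor}\label{cor:main}
Let $n\geq3$ and $\Gamma_j<\Or(f_j,k)$ for all $j$, and allow any glueing isometries. Then the conclusion of Theorem~\ref{thm:main} holds for a regular cover of $M$ with deck group $(\Z/2)^r$, where $r$ is at most the first Betti number of the glueing graph. In particular it holds for $M$ if this graph is a tree. If $r=1$, then $M$ still embeds geodesically.
\end{cor}

For $n\geq3$, what remains of the printed statement is the case $r\geq2$, together with the orientability assertion for $r=1$. We do not know whether these are true.

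\subsection*{On the proof}

The plan is that of \cite{KRiS}: place each $P_j$ in an $(n+1)$-dimensional piece $Q_j$, orthogonally to the boundary, so that the glueing maps extend. We quote the same two results, from \cite{BHW} and \cite{KReS}. The difficulty is to show that $\pi_1(P_j)$ and the intended boundary groups of $Q_j$ generate a geometrically finite group, with no unwanted intersections among the translates of the corresponding hyperplanes. In \cite{KRiS} this is done by building compatible Vorono\"i decompositions, sorting their facets into types, excluding nested bounding hyperplanes, and applying Poincar\'e's polyhedron theorem.

We use no fundamental domain. The translates form chains of convex sets, and the distance from a fixed point to the members of a chain first decreases and then increases, at a linear rate. This gives ping-pong sets at once, and it gives geometric finiteness by summing a geometric series (Lemma~\ref{lem:pingpong}). A second use of the same lemma handles the cusps, where the original argument needs repair (Remark~\ref{rem:cusps}). The separate constructions made in \cite{KRiS} for one-sided hypersurfaces and for orientability are not needed.

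Lemma~\ref{lem:pingpong} is a combination theorem of Klein--Maskit type. Close relatives are due to Gitik \cite{Gitik}, Baker--Cooper \cite{BC} and Mart\'inez-Pedroza \cite{MP}; see also \cite[Lemma 7.1]{BHW}. Convex sets that block all segments between their neighbours are central to the work of Danciger--Gu\'eritaud--Kassel \cite{DGK}. The idea of first enlarging the parabolic subgroups comes from \cite{MP,MMP}. None of the results mentioned in this paragraph is used below.

\subsection*{Structure of the paper}

Section~\ref{sec:prelim} states the results that we quote. Section~\ref{sec:piece} embeds a single piece, and Section~\ref{sec:proofs} deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. Section~\ref{sec:irrational} explains the role of rationality.

\section{Preliminaries}\label{sec:prelim}

We write $\cN_r(A)$ for the closed $r$-neighbourhood of a set $A$, and $\hull(A)$ for its closed convex hull. For a hyperplane $V$, the group $\Stab^+(V)$ consists of the elements preserving each side of $V$. It acts faithfully on $V$.

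\subsection{Arithmetic manifolds of simplest type}

Let $f$ be a form over $k$ of signature $(n,1)$ whose other Galois conjugates are positive definite. We take a sheet of $\{f=-1\}$ as our model of $\Hy^n$, and all orthogonal groups are understood to preserve it. By an \emph{arithmetic lattice} we mean one of simplest type, that is, a subgroup of $\Or(f,\R)$ commensurable with the group of integral points of $\Or(f,k)$.

The following facts are standard. The parabolic points of such a lattice are the isotropic $k$-lines, which exist only if $k=\Q$. A hyperplane defined over $k$ has a locally finite orbit, and its stabiliser acts on it as an arithmetic lattice of the restricted form. The lifts of a properly embedded totally geodesic hypersurface are defined over $k$. Note that when $\Gamma_j<\Or(f_j,k)$ for all $j$, the rationality of a glueing map does not depend on the lift.

\subsection{Embedding and separability}

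A torsion-free discrete group $G$ is \emph{geometrically finite} if the $1$-neighbourhood of its convex core has finite volume \cite{Bow}. It suffices that $\cN_1(K)/G$ have finite volume for some non-empty, closed, convex, $G$-invariant set $K$.

\begin{thm}[{\cite{BHW}; see \cite[Theorem 6.2]{KReS}}]\label{thm:BHW}
A geometrically finite subgroup $G$ of an arithmetic lattice $\Lambda$ is an intersection of finite-index subgroups of $\Lambda$.
\end{thm}

We use this through Scott's argument \cite{Scott}. If $Y=GK$ with $K$ compact, and $R>0$, then there is a finite-index subgroup $L<\Lambda$ containing $G$ such that
\begin{equation}\label{eq:scott}
d(Y,gY)>R\qquad\text{for all }g\in L\smallsetminus G.
\end{equation}
Indeed, it is enough that $L$ avoid the finitely many $g\in\Lambda\smallsetminus G$ with $d(K,gK)\leq R$.

Put $F=f\oplus\langle1\rangle$, and regard $\Or(f,k)$ as a subgroup of $\Or(F,k)$ by $\gamma\mapsto\gamma\oplus1$.

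\begin{thm}[\cite{KReS}]\label{thm:KRS}
Every torsion-free arithmetic lattice $\Gamma<\Or(f,k)$ lies in a torsion-free arithmetic lattice $\Lambda<\Or(F,k)$.
\end{thm}

The main theorem of \cite{KReS} is phrased for orientable manifolds, so we indicate where this formulation comes from; see also \cite[Section 4]{Chen}. By \cite[Proposition 2.1]{KReS}, $\Gamma$ lies in an arithmetic lattice $\Lambda_0<\Or(F,k)$. By \cite[Lemma 6.3, Theorem 6.5 and Corollary 6.9]{KReS}, its closure in the profinite completion $\widehat\Lambda_0$ is torsion-free. The non-trivial torsion elements of $\Lambda_0$ fall into finitely many conjugacy classes, so their $\widehat\Lambda_0$-conjugates form a compact set. Some open subgroup containing $\Gamma$ misses this set.

\section{Embedding a piece relative to its boundary}\label{sec:piece}

Let $\Gamma<\Or(f,k)$ be a torsion-free arithmetic lattice. We work in the space $\Hy^{n+1}$ of the form $F$. Let $e$ be the last basis vector and $H=e^\perp\cap\Hy^{n+1}$. A piece of $H/\Gamma$ can be written as $P=\tP/\Pi$, where $\tP\subset H$ is closed and convex and $\Pi=\Stab_\Gamma(\tP)$.

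A \emph{wall} is a hyperplane of $\Hy^{n+1}$ that meets $H$ orthogonally in a boundary component of $\tP$. The walls are pairwise disjoint. Let $\cV$ be the set of walls, and let $V_1,\dots,V_m$ represent its $\Pi$-orbits. They correspond to the boundary components $S_1,\dots,S_m$ of $P$.

A \emph{cusp} of $\tP$ is an isotropic $k$-line in $\partial_\infty\tP$. Fix a \emph{marking}, by which we mean a $\Pi$-equivariant choice of a non-zero $k$-vector $p$ on each cusp. Given an integer $N>0$, put
\[
\tau_p=\exp(N\,p\wedge e),\qquad\text{where}\quad(p\wedge e)(x)=\langle x,e\rangle p-\langle x,p\rangle e.
\]
This is a unipotent element of $\Or(F,k)$. In the upper half-space with $p$ at infinity, it is a translation perpendicular to $H$, of length proportional to $N$. For $V\in\cV$ put
\[
E_V=\big\langle\,\Stab_\Pi(V),\ \tau_p : p\in\partial_\infty V\,\big\rangle<\Stab^+(V).
\]
If $P$ is compact there are no cusps, and $E_{V_i}=\pi_1(S_i)$. This section is devoted to the following statement.

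\begin{prop}\label{prop:main}
For every sufficiently divisible $N$ there is an arithmetic lattice $\Lambda_N<\Or(F,k)$, containing all the $E_V$, with the following property. For each $i$, let $D_i$ be any finite-index subgroup of $\Stab^+_{\Lambda_N}(V_i)$ containing $E_{V_i}$. Then $P$ is a two-sided totally geodesic hypersurface of a hyperbolic $(n+1)$-manifold $Q$ with totally geodesic boundary, it meets $\partial Q$ orthogonally and exactly in $\partial P$, and $S_1,\dots,S_m$ lie in distinct boundary components $V_1/D_1,\dots,V_m/D_m$.
\end{prop}

After a geometric preparation in Section~\ref{sec:pingpong}, we prove the proposition in Section~\ref{sec:proof-prop}, up to a lemma that is established in Section~\ref{sec:core}.

\subsection{Ping-pong with distance functions}\label{sec:pingpong}

\begin{lemma}\label{lem:three}
If a convex set $K$ meets two closed convex sets $U,U'$ with $d(U,U')\geq10$, then $d(x,K)\leq\max\{d(x,U),d(x,U')\}-1$ for all $x\in\Hy^{n+1}$.
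\end{lemma}

\begin{proof}
Let $y\in U$ and $y'\in U'$ be the points nearest to $x$, and take $z\in K\cap U$ and $z'\in K\cap U'$. Some $w\in[y,y']$ is at distance at least $5$ from both $U$ and $U'$. Hyperbolic triangles are $1$-thin, so $w$ is within $2$ of $[y,z]\cup[z,z']\cup[z',y']$, and hence of $[z,z']\subset K$. Also, $w$ is within $1$ of a point $u$ of $[x,y]$ or $[x,y']$, say the former. Then $d(u,y)\geq4$, so $d(x,K)\leq(d(x,y)-4)+1+2$.
\end{proof}

Let a group $G$ of isometries preserve a closed convex set $C$ and a family $\cW$ of closed convex sets, each meeting $C$. For $W\in\cW$ let $D_W$ be a group of isometries preserving $W$, with $D_{gW}=gD_Wg^{-1}$ for $g\in G$. Let $G'$ be generated by $G$ and all the $D_W$. Each element of $G'$ can be written as
\begin{equation}\label{eq:word}
\delta_1\cdots\delta_\ell\,\gamma,\qquad\delta_i\in D_{W_i},\quad\gamma\in G.
\end{equation}
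We always take $\ell$ minimal, so that $\delta_i\notin G$ and $W_i\neq W_{i+1}$. Put
\[
Z_W=\{x:d(x,W)<d(x,C)\}.
\]

\begin{lemma}\label{lem:pingpong}
Assume that, for all distinct $W,W'\in\cW$ and all $\delta\in D_W\smallsetminus G$,
\begin{enumerate}
\item[(a)] $d(x,C)\leq\max\{d(x,W),d(x,W')\}$ for all $x$;
\item[(b)] $C\cap\delta C=\emptyset$, and $d(x,W)\leq\max\{d(x,C),d(x,\delta C)\}-1$ for all $x\notin W$.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item The set $Z_W$ misses $C$, $W'$ and $Z_{W'}$, and $\delta$ maps the complement of $Z_W$ into $Z_W$. Hence, if $\ell\geq1$ in \eqref{eq:word}, then $\delta_1\cdots\delta_\ell$ maps the complement of $Z_{W_\ell}$ into $Z_{W_1}$.
\item The union $A$ of all $G'$-translates of $C$ and of the members of $\cW$ satisfies $\hull(A)\subset\cN_4(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The disjointness assertions follow from the definition and (a). Let $x\notin Z_W$ and $y=\delta x$, so that $d(y,\delta C)\leq d(y,W)$. If $y\notin W$, then (b) gives $d(y,W)\leq d(y,C)-1$. If $y\in W$, then $y\in\delta C$, so $y\notin C$. In both cases $y\in Z_W$.

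(2) Suppose that $d(x,A)>4$. Given $g\in G'$ as in \eqref{eq:word}, put $g_i=\delta_1\cdots\delta_i$. Consecutive members of the chain
\[
C,\quad g_1W_1,\quad g_1C,\quad g_2W_2,\quad\dots,\quad g_\ell W_\ell,\quad g_\ell C=gC
\]
intersect, since $g_iW_i=g_{i-1}W_i$. Let $a_i=d(x,g_iC)$ and $b_i=d(x,g_iW_i)$. By (a) and (b),
\[
a_i\leq\max\{b_i,b_{i+1}\},\qquad b_i\leq\max\{a_{i-1},a_i\}-1
\]
whenever the terms are defined. Substituting each inequality into the other shows that both sequences satisfy $u_i\leq\max\{u_{i-1},u_{i+1}\}-1$ at interior indices. So, as one moves away from a smallest term, every step after the first increases the value by at least $1$. All terms exceed $4$, whence
\[
\sum_i e^{-u_i}\leq e^{-4}\Big(1+\frac{2}{1-e^{-1}}\Big)<5e^{-4}.
\]

A convex set at distance $u$ from $x$ lies in a half-space at distance $u$, so its visual diameter from $x$ is at most $4\arctan(e^{-u})\leq4e^{-u}$. Every point of $A$ lies in some $gC$, or in some $gW$, which meets $gC$. Therefore all of $A$ is seen from $x$ within the angle $4(5+5+1)e^{-4}<1$ of a fixed point of $C$. In the Klein model centred at $x$, with the first axis through that point, $A$ lies in the half-space $\{y_1\geq\tanh4\cdot\cos1\}$. Thus $x\notin\hull(A)$.
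\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}\label{sec:proof-prop}

Take $\Lambda$ from Theorem~\ref{thm:KRS}. Choose a $\Lambda$-invariant family $\cB$ of closed horoballs, one at each parabolic point, at mutual distance at least $10$. The hyperplane $H$ and the hyperplanes orthogonal to it along the lifts of the cutting hypersurfaces are defined over $k$, and lie in finitely many orbits. After shrinking the horoballs, we may therefore assume that each of these hyperplanes either passes through the centre of a given $B\in\cB$ or is at distance at least $10$ from $B$.

Let $\Omega$ be the complement of the interiors of the horoballs. Then $\Pi$ acts cocompactly on $\tP\cap\Omega$, and $\Stab_\Lambda(V)$ acts cocompactly on $V\cap\Omega$ for each wall $V$. Put $\cU=\cV\cup\{\tP\}$. Each member of $\cU$ meets each $B\in\cB$ in a union of rays from $\partial B$ to the centre of $B$. Hence, if two $\Lambda$-translates of members of $\cU$ meet, they meet in $\Omega$.

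Consider a $\Pi$-equivariant family of groups $(D_U)_{U\in\cU}$ with $D_{\tP}=\Pi$ and with $\Stab_\Pi(V)<D_V<\Stab^+_\Lambda(V)$ for $V\in\cV$. We say that a subgroup $G<\Lambda$ containing these groups \emph{realises} the family if
\begin{equation}\label{eq:realise}
U\cap gU'\neq\emptyset\quad\Longrightarrow\quad g\in D_U\,\Pi\,D_{U'}\qquad(g\in G,\ \ U,U'\in\cU).
\end{equation}
Since distinct walls are disjoint, this has the following consequences for $g\in G$ and $V,V'\in\cV$.
\begin{enumerate}
\item[(i)] If $g\tP$ meets $\tP$, then $g\in\Pi$.
\item[(ii)] If $gV$ meets $\tP$, then $gV\in\cV$.
\item[(iii)] If $gV'$ meets $V$, then $g\in D_V\gamma$ for some $\gamma\in\Pi$ with $\gamma V'=V$. So the members of $G\cV$ are pairwise disjoint, $\Stab_G(V)=D_V$, and $V_1,\dots,V_m$ lie in distinct $G$-orbits.
\end{enumerate}

We start from the family $(E_U)$, where $E_{\tP}=\Pi$. When $P$ is compact, the group $G$ in the next lemma is just $\Pi$, and $C$ is a neighbourhood of $\tP$.

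\begin{lemma}\label{lem:core}
For every sufficiently divisible $N$ there are a group $G<\Lambda$ realising $(E_U)$, a closed convex $G$-invariant set $C\supset\tP$, and a finite-index subgroup $\Lambda_N<\Lambda$ containing $G$, such that:
\begin{enumerate}
\item $\cN_r(C)/G$ has finite volume for all $r$;
\item every segment joining two distinct members of $G\cV$ meets $C$;
\item $d(C,gC)\geq10$ for all $g\in\Lambda_N\smallsetminus G$.
\end{enumerate}
\end{lemma}

Let $D_1,\dots,D_m$ be as in the proposition. Put $\cW=G\cV$ and $D_{gV_i}=gD_ig^{-1}$ for $g\in G$. This is well defined by (iii). Condition (a) of Lemma~\ref{lem:pingpong} follows from Lemma~\ref{lem:core}(2) and the convexity of balls. Condition (b) follows from Lemma~\ref{lem:core}(3) and Lemma~\ref{lem:three}. The quotients $\cN_5(C)/G$ and $\cN_5(V_i)/D_i$ have finite volume, so $G'=\langle G,D_1,\dots,D_m\rangle$ is geometrically finite by Lemma~\ref{lem:pingpong}(2).

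We claim that $G'$ realises $(D_U)$, where $D_{\tP}=\Pi$. Suppose that $U\cap gU'\neq\emptyset$. We may replace $g$ by an element of $D_UgD_{U'}$ whose expression \eqref{eq:word} is shortest. If $\ell\geq1$, minimality gives $W_1\neq U$ and $W_\ell\neq\gamma U'$. By Lemma~\ref{lem:pingpong}(1), $\gamma U'$ misses $Z_{W_\ell}$, so $gU'\subset Z_{W_1}$, while $U$ misses $Z_{W_1}$. This is a contradiction. Hence $g\in G$, and so $g\in E_U\Pi E_{U'}\subset D_U\Pi D_{U'}$, as claimed.

Now apply \eqref{eq:scott} to $G'$, with $Y$ the union of the $G'$-translates of the sets $U\cap\Omega$, $U\in\cU$. We get a finite-index subgroup $L<\Lambda$ containing $G'$, in which $U\cap gU'\neq\emptyset$ forces $g\in G'$. Thus $L$ also realises $(D_U)$.

By (iii), the $V_i/D_i$ are disjoint, embedded, two-sided hypersurfaces of $\Hy^{n+1}/L$. By (i) and (ii), $P$ embeds in $\Hy^{n+1}/L$ and meets them only in its boundary. It is two-sided because $\Pi$ fixes $e$. Cut along these hypersurfaces, and let $Q$ be the component containing $P$. \qed

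\subsection{Proof of Lemma \ref{lem:core}}\label{sec:core}

When discussing $B\in\cB$, we use the upper half-space in which $B=\{\text{height}\geq1\}$. The \emph{horizontal distance} between two sets is the Euclidean distance between their vertical projections.

It suffices to find $G<\Lambda$ realising $(E_U)$, a closed $G$-invariant set $A\supset\tP$, and $\varepsilon\in(0,1)$, such that:
\begin{enumerate}
\item[(A)] $A$ contains each horoball of $\cB$ that it meets, $(A\cap\Omega)/G$ is compact, and $\hull(A)\subset\cN_4(A)$;
\item[(B)] any two distinct members of $G\cV$ at distance less than $\varepsilon$ pass through the centre of some $B\in\cB$ contained in $A$, and have horizontal distance at least $\varepsilon$ there.
\end{enumerate}

Indeed, put $C=\cN_\rho(\hull(A))$ with $\rho$ large. By (A), the quotient $A/G$ consists of a compact set and finitely many cusps with compact section. This gives (1), and shows that $G$ is geometrically finite.

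For (2), take distinct $V,V'\in G\cV$. If $d(V,V')<\varepsilon$, every segment between them reaches height $\varepsilon/2$, so it comes within $\log(2/\varepsilon)$ of the horoball $B\subset A$. Otherwise, centre the Klein model at the midpoint of their common perpendicular. Then $V$ and $V'$ are the ends of a right circular cylinder, and every segment between them crosses its middle section. This section has Euclidean radius at most $1/\cosh(\varepsilon/2)$, so its hyperbolic diameter is bounded in terms of $\varepsilon$. It meets $\hull(A)$, because $A$ meets both $V$ and $V'$. Thus (2) holds for large $\rho$.

For (3), obtain $\Lambda_N$ from \eqref{eq:scott} with $Y=A\cap\Omega$ and $R=2\rho+18$. For $g\in\Lambda_N\smallsetminus G$, the sets $A$ and $gA$ share no point of $\Omega$, hence no horoball, so they are disjoint. Their frontiers lie in $\Omega$. Therefore $d(A,gA)\geq R$ and $d(C,gC)\geq10$.

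If $P$ is compact, we take $G=\Pi$ and $A=\tP$. Distinct walls are then a definite distance apart, and the proof is complete. The rest of this section constructs $G$ and $A$ when there are cusps.

\medskip\noindent\emph{Filling out the cusps.}
Let $\cB_P$ be the set of horoballs of $\cB$ that meet $\tP$. They are centred at the cusps of $\tP$ and form finitely many $\Pi$-orbits. Let $B\in\cB_P$ have centre $p$. The lifts of the cutting hypersurfaces that meet $B$ are vertical and parallel, and are permuted by a group acting cocompactly on $H\cap\partial B$. So either no wall meets $B$, or exactly two do and $\tP$ lies in the slab between them.

Take $N$ so divisible that every $\tau_p$ lies in $\Lambda$ and has Euclidean length at least $3$. If no wall meets $B$, put $T_B=\langle\tau_p\rangle$. Otherwise put $T_B=\langle\tau_p,\sigma_p\rangle$, where $\sigma_p\in\Lambda$ is a translation perpendicular to the two walls, whose length exceeds the width of the slab by at least $3$. Such a translation exists because the walls are defined over $k$, and we choose the groups $\langle\sigma_p\rangle$ equivariantly under $\Pi$.

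If a point $x$ of height $h$ has horizontal distance at least $3/2$ from a set $Y$, then $\sinh d(x,Y)\geq3/(2h)$, and so
\begin{equation}\label{eq:height}
d(x,Y)\geq\log(3/h)>1+\log(1/h).
\end{equation}
Here $\log(1/h)=d(x,B)$ if $x\notin B$.

We apply Lemma~\ref{lem:pingpong} to the group $\Pi$, the convex set $\tP$, the family $\cB_P$ and the groups $T_B$. Condition (a) holds by Lemma~\ref{lem:three}. Condition (b) holds by \eqref{eq:height}, since $\tP$ and $t\tP$ have horizontal distance at least $3$ for $t\in T_B\smallsetminus\{1\}$. Let $G$ be generated by $\Pi$ and the $T_B$, and let $A$ be the union of the $G$-translates of $\tP$ and of the members of $\cB_P$. The group $\Stab_\Pi(B)T_B$ acts cocompactly on $\partial B$, so (A) follows from Lemma~\ref{lem:pingpong}(2).

\medskip\noindent\emph{Translates of walls.}
We now have $Z_B=\{x:d(x,B)<d(x,\tP)\}$, and we need two facts about these sets.

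First, $Z_B$ is at distance at least $1/2$ from $Z_{B'}$ for $B'\neq B$, and from every wall that misses $B$. Indeed, the $2$-Lipschitz function $d(\cdot,B)-d(\cdot,\tP)$ is negative on $Z_B$, and is at least $1$ on those sets by Lemma~\ref{lem:three}.

Second, $tU\subset Z_B$ whenever $U\in\cU$ and $t\in T_B\smallsetminus E_U$. If $U$ is a wall meeting $B$, then $t\notin\langle\tau_p\rangle$, so $tU$ has horizontal distance at least $3$ from $\tP$ and \eqref{eq:height} applies. Otherwise $U$ misses $Z_B$, and Lemma~\ref{lem:pingpong}(1) applies.

Suppose now that $d(U,gU')<1/2$, with $g\in G$ and $U,U'\in\cU$. Replace $g$ by an element $t_1\cdots t_\ell\gamma$ of $E_UgE_{U'}$, with $t_i\in T_{B_i}$, $\gamma\in\Pi$ and $\ell$ least possible. Put $U''=\gamma U'$. If $\ell\geq1$, minimality gives $t_1\notin E_U$ and $t_\ell\notin E_{U''}$.

If $\ell\geq2$, then $t_1^{-1}U\subset Z_{B_1}$ and $t_2\cdots t_\ell U''\subset Z_{B_2}$, which contradicts the first fact. If $\ell=1$, then $t_1U''$ and $t_1^{-1}U$ lie in $Z_{B_1}$, so both $U$ and $U''$ meet $B_1$ by the first fact. In this case $U\cap t_1U''=\emptyset$. Indeed, if one of $U,U''$ is $\tP$, we use that $\tP$ misses $Z_{B_1}$; if both are walls, then $U$ and $t_1U''$ have horizontal distance at least $3$. Hence $U\cap gU'\neq\emptyset$ forces $\ell=0$, and $G$ realises $(E_U)$.

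The same analysis reduces (B), for $\varepsilon<1/2$, to pairs of walls in $\cV$. By cocompactness, we may choose $\varepsilon<1/2$ so that each point of $\partial\tP\cap\Omega$ is at distance at least $\varepsilon$ from the other components of $\partial\tP$. Projection to $H$ does not increase distances. So two walls at distance less than $\varepsilon$ meet a common $B\in\cB_P$. Their horizontal distance is at least $\varepsilon$, because $\partial B\subset\Omega$. This proves (B). \qed

\begin{rem}\label{rem:cusps}
The cusps do require an argument of their own. In \cite[Lemma 3.3]{KRiS}, the group generated by $\Gamma$ and suitable wall groups is asserted to be their amalgam over the groups $\pi_1(S_i)$. This cannot hold if some $S_i$ has a cusp. At that cusp, a translation in $\Gamma$ transverse to the wall commutes with a translation in the wall group transverse to $H$, whereas their commutator is a reduced word in the amalgam.
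\end{rem}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main} (rational glueings)}

We first mark the pieces compatibly. Choose a horospherical section of each cusp of $M$. At each cusp of each $\tP_j$ it determines a horosphere $\{x:\langle x,p\rangle=-1\}$, and hence a vector $p$. These vectors are permuted by the groups $\Pi_j=\pi_1(P_j)$ and matched by the lifted glueing maps. Adjust the height of each section so that one of its vectors is a $k$-vector. Then all of them are, because the section is connected and both the groups $\Pi_j$ and the glueing maps are defined over $k$.

Apply Proposition~\ref{prop:main} to all the pieces, with these markings and a common $N$. Call the resulting lattices $\Lambda^1,\dots,\Lambda^s$. Consider a glueing map from $S\subset\partial P_j$ to $S'\subset\partial P_l$. Let $V,V'$ be the chosen walls over $S,S'$, and let $\varphi$ be a corresponding linear lift. The map $\Phi=\varphi\oplus1$ is an isometry $V\to V'$ defined over $k$. Regard all wall groups as acting on their walls. Then $\Phi$ conjugates $\pi_1(S)$ to $\pi_1(S')$ and $\tau_p$ to $\tau_{\varphi(p)}$, so it conjugates $E_V$ to $E_{V'}$. Put
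\[
D=\Stab^+_{\Lambda^j}(V)\cap\Phi^{-1}\Stab^+_{\Lambda^l}(V')\Phi,\qquad D'=\Phi D\Phi^{-1}.
\]
These groups contain $E_V$ and $E_{V'}$ respectively. They have finite index in the two stabilisers, because $D$ is the intersection of two arithmetic lattices of the same form.

Make this choice for every glued pair, and let $Q_1,\dots,Q_s$ be the manifolds given by the proposition. Each $\Phi$ induces an isometry $V/D\to V'/D'$ extending the given glueing map. Glue the $Q_j$ by these isometries, and double the result along any boundary that remains. We obtain a finite-volume manifold $X$ containing $M$ as a totally geodesic hypersurface. It is two-sided, because each $\Phi$ maps $e$ to $e$.

The manifold $X$ is complete for the usual reason. A cusp section of $Q_j$ that meets $\partial Q_j$ is a flat interval bundle, whose one or two boundary components have the same $(n-1)$-volume. If we choose all these volumes equal to one small number, the sections fit together to form closed cusp sections of $X$.

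Finally, if $M$ is orientable, so is $TX|_M=TM\oplus\R$. Hence $M$ lifts to the orientation cover of $X$. \qed

\subsection{Proof of Corollary \ref{cor:main} (arbitrary glueings)}

We need a standard observation; compare \cite{Mila}, where fields of definition of glueing maps are studied.

\begin{lemma}\label{lem:schur}
Let $h,h'$ be forms over $k$ of signature $(d,1)$, with $d\geq2$. If a real linear isometry $\varphi$ from $h$ to $h'$ conjugates a lattice $\Delta<\Or(h,k)$ into $\Or(h',k)$, then $c\varphi$ is defined over $k$ for some real $c>0$.
\end{lemma}

\begin{proof}
The linear equations $\psi\delta=(\varphi\delta\varphi^{-1})\psi$, for $\delta\in\Delta$, have coefficients in $k$. By Borel density $\Delta$ is absolutely irreducible, so their real solutions $\psi$ form the line $\R\varphi$. This line is therefore defined over $k$.
\end{proof}

For $n\geq3$ the lemma applies to each lifted glueing map $\varphi$, say from $P_j$ to $P_l$. From $f_l\circ(c\varphi)=c^2f_j$ we see that $c^2$ is a totally positive element of $k$. Its class $\lambda(\varphi)\in k^\times/(k^\times)^2$ is well defined. Multiplying these classes along loops gives a homomorphism from the fundamental group of the glueing graph onto a group $(\Z/2)^r$.

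The kernel defines a cover $\widehat M\to M$, glued from copies of the same pieces, in whose graph all such products are trivial. We can thus assign totally positive numbers $\mu_j\in k$ to the pieces of $\widehat M$ so that $\mu_j/\mu_l$ represents $\lambda(\varphi)$ on every edge. Replacing each $f_j$ by $\mu_jf_j$ changes neither $\Or(f_j,k)$ nor the piece, but it multiplies $\varphi$ by $\sqrt{\mu_j/\mu_l}\in ck^\times$. All glueing maps become rational, and Theorem~\ref{thm:main} embeds $\widehat M$ in some $X$.

If $r=1$, we use a familiar trick (compare \cite{KRiS}). Cut $X$ along $\widehat M$, and divide each of the two new boundary components by the deck involution. A component of the result is a hyperbolic manifold containing $M$ as a one-sided totally geodesic hypersurface. \qed

\section{Glueings that are not rational}\label{sec:irrational}

Rationality cannot simply be deleted from Theorem~\ref{thm:main}. Take a closed orientable arithmetic surface $\Hy^2/\Gamma$ with $\Gamma<\Or(f,k)$. Cut it along a non-separating simple closed geodesic, and reglue with a twist $t\in\R$. The resulting surfaces satisfy all the other hypotheses. They are distinct in Teichm\"uller space, so they form uncountably many isometry classes. By Mostow--Prasad rigidity there are only countably many hyperbolic $3$-manifolds, and each contains only countably many closed totally geodesic surfaces; compare \cite[Section 5]{KRiS}. So, for all but countably many $t$, the surface does not embed geodesically.

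Next we locate the use of rationality in \cite[Section 4.1]{KRiS}. There all forms are extended by the same $\langle q\rangle$, and each glueing map $\varphi$ is to be extended to an isometry between boundary components of the $(n+1)$-dimensional pieces. Such an extension lifts to $\varphi\oplus(\pm1)$. By Lemma~\ref{lem:schur}, a multiple $c\varphi\oplus(\pm c)$ is defined over $k$. Then $c\in k$, and so $\varphi$ is rational. The step of \cite{KRiS} that conceals this is the assertion that similar forms $h,h'$ have similar extensions $h\oplus\langle q\rangle$ and $h'\oplus\langle q\rangle$. It fails for $h=\langle-1,1,1\rangle$ and $h'=2h$ over $\Q$: the extensions have even rank and discriminants $-q$ and $-8q$, which differ modulo squares.

For $n\geq3$, rescaling the forms removes this obstruction along a tree, but not around a loop with non-trivial $\lambda$. The cases left open after Corollary~\ref{cor:main} therefore call for a different construction.

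\end{document}
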